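\documentclass[12pt,oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
{\begin{trivlist} \item \textsc{Proof:}~}{\hfill $\Box$\end{trivlist}}
\newenvironment{claim}
{\begin{trivlist} \item \textsc{Claim:}~}{\end{trivlist}}
\newenvironment{claimproof}
{\begin{trivlist} \item \textsc{Proof of Claim:}~}
{\hfill $\Box$ (\textsc{Claim})\end{trivlist}}

\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{A short proof of model completeness for o-minimal fields with convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal field and $V$ a convex subring whose residue field, with the structure induced from $R$, is o-minimal. Ealy and Ma\v{r}\'ikov\'a proved that $(R,V)$ is model complete, relative to quantifier elimination in $R$, once the elements of an elementary substructure are named. We give a direct proof that assumes only textbook o-minimality and uses no extension of $R$. It also yields their later strengthening to quantifier elimination for these structures.
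\end{abstract}

\section{Introduction}

In this paper $R$ is an o-minimal expansion of a real closed field and $V$ is a convex subring of $R$. We write $\ma$ for the maximal ideal of $V$ and $\pi\colon V\to\bk=V/\ma$ for the residue map. Unless qualified, \emph{definable} refers to the o-minimal structure $R$ and allows parameters. The structure $\bk_R$ is the ordered field $\bk$ with a predicate for $\pi(X\cap V^n)$ for each definable $X\subseteq R^n$. We fix a language $\mathcal{L}_0$ in which $R$ eliminates quantifiers, and obtain $\mathcal{L}$ by adding a predicate for $V$.

The model theory of $(R,V)$ was worked out by Cherlin and Dickmann \cite{chd} for pure real closed fields, and by van den Dries and Lewenberg \cite{tconv} for $T$-convex $V$. In both cases $\bk_R$ is o-minimal. The larger class of all pairs with o-minimal $\bk_R$ was studied by Ma\v{r}\'ikov\'a \cite{st,ax} and by van den Dries and Ma\v{r}\'ikov\'a \cite{tri}. For this class, Ealy and Ma\v{r}\'ikov\'a \cite{mc} obtained the following theorem, which we reprove as Corollary \ref{final}.

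\begin{theorem}\label{main}
Suppose $\bk_R$ is o-minimal and $(R_0,V_0)\preceq(R,V)$. Let $\mathcal{L}_{R_0}$ be $\mathcal{L}$ with a constant for each element of $R_0$. Then the $\mathcal{L}_{R_0}$-theory of $(R,V)$ is model complete.
\end{theorem}

The proof in \cite{mc} starts from the main results of \cite{st,tri,ax}. It derives a criterion for elementary extensions from Morley sequences and the separation technique of Baisalov and Poizat \cite{bp}. To apply the criterion, it shows that $\bk$ is stably embedded, using a theorem of Hasson and Onshuus \cite{haon}. Ma\v{r}\'ikov\'a \cite{note} extended this proof to give quantifier elimination.

The closest later work is \cite{qe}. There Ealy and Ma\v{r}\'ikov\'a correct a statement on Morley sequences that was made too generally in \cite{mc}, simplify the proof of the criterion, and eliminate quantifiers for all cuts with a certain property $\ast$. Their setting is more general than ours. As a route to Theorem \ref{main}, it still requires forking, separation, the criterion for elementary extensions, and a separate verification of $\ast$.

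The proof below uses none of these results. Eliminating one existential quantifier amounts to deciding which members of a definable family of increasing functions $h_x\colon R\to R$ map $V$ into $V$. We show that they are exactly the members bounded, on a final segment of $V$, by a single definable function $g$ with $g(V)\subseteq V$. The reason is a dimension count. The tuples $(s,h_x(s),h_x(h_x(s)),\dots)$ of a suitable length form a set with empty interior, and a definable set with empty interior misses all tuples from $V$ that increase fast enough.

Section \ref{gradients} contains a calculus lemma, and is the only place where $\bk_R$ enters. Section \ref{growth} treats rapidly increasing tuples and produces $g$. Section \ref{elimination} eliminates the quantifier.

Several ingredients have precedents. Lemma \ref{limit} is a case of the implication from o-minimality of $\bk_R$ to the condition $\Sigma(1)$, found in \cite{tri}. The idea in Lemma \ref{jump} of following a curve along which the gradient is nearly minimal comes from Kurdyka's gradient inequality \cite{kurdyka}. Ma\v{r}\'ikov\'a uses such a curve in \cite{ax} to prove a stronger statement, and the case we need admits a much shorter argument. That functions preserving the cut of $V$ are the crux was recognized in \cite{mc}, and Proposition \ref{dichotomy} does the job that $\ast$ does in \cite{qe}. Section \ref{growth} also has analogues at $+\infty$ in place of the cut of $V$: compare the fast sequences of Friedman and Miller \cite{fm} and the uniform growth bounds of van den Dries and Miller \cite{dm}.

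\bigskip\noindent
{\bf Notation and conventions.}
If $V=R$, then the predicate is redundant and Theorem \ref{main} is trivial. So from now on $V\neq R$ and $\bk_R$ is o-minimal. We write $a>V$ if $a$ exceeds every element of $V$, and we fix $\omega\in R$ with $\omega>V$. For $X\subseteq R^{n+1}$, $h\colon R^{n+1}\to R$ and $x\in R^n$, we put $X_x=\{s:(x,s)\in X\}$ and $h_x(s)=h(x,s)$. \emph{Increasing} is meant in the weak sense.

From \cite[Chapters 3, 4, 6, 7]{book} we use $C^1$ cell decomposition, definable choice, the chain rule and the mean value theorem for definable functions, and the fact that definable maps do not raise dimension.

A \emph{crossing interval} is an interval $(c,d)$ of $R$ with $1\leq c\in V$ and $d>V$. We shall use three immediate consequences of the o-minimality of $R$.
\begin{itemize}
\item[(O1)] If $R$, or a crossing interval, is partitioned into finitely many definable sets, then one of them contains a crossing interval.
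\item[(O2)] The supremum of a nonempty definable subset of $V$ lies in $V$. (Otherwise half of the supremum would be an upper bound.)
\item[(O3)] For definable $X\subseteq R^{n+1}$ there are definable functions
\[0=e_0\leq e_1\leq\dots\leq e_k=\omega\]
on $R^n$ such that each interval $(e_j(x),e_{j+1}(x))$ is contained in or disjoint from $X_x$. (List the boundary points of $X_x$ in $(0,\omega)$, whose number is uniformly bounded, and pad the list with $\omega$.)
\end{itemize}

\section{Gradients}\label{gradients}

Consider a function that is monotone in each variable. We show that if it exceeds $V$ at a point of $V^n$, then one step further on it exceeds a fixed $d>V$, independent of the point. We begin with one variable.

\begin{lemma}\label{limit}
Let $J$ be a crossing interval, $n$ a positive integer, and $B\colon J\to[-n,n]$ definable and increasing. Then there is a crossing interval $J'\subseteq J$ such that $\pi\circ B$ is constant on $J'\setminus V$.
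\end{lemma}

\begin{proof}
The set $\{\pi B(s):s\in J\cap V\}$ is a projection of the residue of the graph of $B$, so it is definable in $\bk_R$. Being nonempty and bounded, it has a supremum $\pi b$, where $b\in V$. For $s\in J\cap V$ we have $\pi(1/s)>0$, and therefore
\[B(s)<b+1/s.\]
By (O1), this inequality holds on a crossing interval $J'\subseteq J$. For $z\in J'\setminus V$ it gives $\pi B(z)\leq\pi b$, since $1/z\in\ma$. As $B$ is increasing, also $\pi B(z)\geq\pi b$.
\end{proof}

\begin{lemma}\label{jump}
Let $U\subseteq(1,\infty)^n$ be open and definable, and let $f\colon U\to R$ be definable and $C^1$. Suppose $\sigma\in\{-1,1\}^n$ is such that $\sigma_i\partial_if\geq0$ on $U$ for all $i$. Then there is $d>V$ such that, whenever $v\in V^n$ and the segment $[v,v+\sigma]$ lies in $U$,
\[f(v)>V\quad\Longrightarrow\quad f(v+\sigma)>d.\]
\end{lemma}

\begin{proof}
The derivative of $f$ in the direction $\sigma$ is $\sum_i|\partial_if|$, so $f$ increases along every such segment. If $f(U)$ misses a crossing interval $(c,d)$, then this $d$ works. By (O1) we may therefore assume that $f(U)$ contains a crossing interval $J$.

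For $w\in U$ put $N(w)=\sum_iw_i^2|\partial_if(w)|$. Definable choice gives a definable $\beta\colon J\to U$ with
\[f(\beta(z))=z\quad\mbox{and}\quad N(\beta(z))\leq1+\inf\{N(w):w\in U,\ f(w)=z\}.\]
After passing to a smaller crossing interval $J$ by (O1), $\beta$ is $C^1$ and each $\beta_i'$ has constant sign. For a suitable choice of signs, the function $B=\sum_i\pm1/\beta_i$ then satisfies
\[|B|\leq n\quad\mbox{and}\quad B'=\sum_i|\beta_i'|/\beta_i^2.\]
Since $|B|\leq n$, the mean value theorem shows that $B'>1/2$ cannot hold throughout a crossing interval. Shrinking $J$ again, by (O1) and Lemma \ref{limit}, we arrange that $B'\leq1/2$ on $J$ and that $\pi\circ B$ is constant on $J\setminus V$.

Let $w\in U$ with $z=f(w)\in J$. Differentiating the identity $f\circ\beta=\mathrm{id}$ at $z$ gives
\[1=\sum_i\partial_if(\beta(z))\,\beta_i'(z)\leq N(\beta(z))B'(z)\leq(1+N(w))B'(z).\]
As $B'(z)\leq1/2$, it follows that
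\begin{equation}\label{gradient}
N(w)\,B'(f(w))\geq1/2.
\end{equation}

Take any $d\in J\setminus V$, and suppose that some $v$ as in the statement has $f(v)>V$ and $f(v+\sigma)\leq d$. Then $f$ maps $[v,v+\sigma]$ into $J\setminus V$. The mean value theorem for $t\mapsto B(f(v+t\sigma))$ on $[0,1]$ yields $w\in[v,v+\sigma]$ with
\[B'(f(w))\sum_i|\partial_if(w)|=B(f(v+\sigma))-B(f(v))\in\ma.\]
Multiplying by $\max_iw_i^2\in V$ and using the convexity of $\ma$, we get $N(w)B'(f(w))\in\ma$. This contradicts (\ref{gradient}).
\end{proof}

\section{Growth}\label{growth}

We now show that all sufficiently rapidly increasing tuples from $V$ lie on the same side of a given definable set. In this section $n\geq1$.

\begin{definition}
A \emph{gauge} is a definable increasing function $g\colon R\to R$ such that $g(V)\subseteq V$ and $g(s)\geq s+1$ for all $s$. With the convention $v_0=0$, we put
\[C_n(g)=\{v\in R^n:v_i>g(v_{i-1})\mbox{ for }i=1,\dots,n\}\]
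and $D_n(g)=C_n(g)\cap V^n$. A subset of $R^n$, definable or not, is \emph{large} if it contains $D_n(g)$ for some gauge $g$.
\end{definition}

The set $C_n(g)$ is definable, and its points satisfy $1<v_1<\dots<v_n$. Large sets are nonempty, because $g(V)\subseteq V$. The maximum of two gauges is a gauge, so a finite intersection of large sets is large.

\begin{lemma}\label{cube}
If $X\subseteq R^n$ is large, then so is
\[X^-=\{v\in V^n:v+[-1,1]^n\subseteq X\}.\]
In particular, $X$ has nonempty interior.
\end{lemma}

\begin{proof}
Suppose $D_n(g)\subseteq X$, and consider the gauge $\tilde g(s)=g(s+1)+1$. If $v\in D_n(\tilde g)$ and $w\in v+[-1,1]^n$, then $w\in V^n$ and
\[w_i\geq v_i-1>g(v_{i-1}+1)\geq g(w_{i-1})\qquad(i=1,\dots,n).\]
So $w\in D_n(g)$, and hence $D_n(\tilde g)\subseteq X^-$.
\end{proof}

\begin{proposition}\label{dichotomy}
If $X\subseteq R^n$ is definable, then $X$ or its complement is large.
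\end{proposition}

\begin{proof}
For $n=1$, one of the two sets contains a crossing interval $(c,d)$, and the gauge $s\mapsto s+c$ works. Assume the proposition for $n$. Then every partition of $R^n$ into finitely many definable sets has a large piece, since otherwise the complements of the pieces would be large sets with empty intersection.

\begin{claim}
If $f\colon R^n\to[0,\omega]$ is definable, then one of the sets $\{v:f(v)>V\}$ and $\{v:f(v)\in V\}$ is large.
\end{claim}

\begin{claimproof}
Decompose $R^n$ into cells, compatibly with $(1,\infty)^n$, so that on each open cell $f$ is $C^1$ and each $\partial_if$ has constant sign. Some cell $U$ is large. It is open by Lemma \ref{cube}, and it lies in $(1,\infty)^n$ because it meets that set. Take $\sigma$ and $d$ as in Lemma \ref{jump} for $f|_U$.

If $\{v:f(v)>d\}$ is large, we are done. Otherwise $Y=\{v\in U:f(v)\leq d\}$ is large, and hence so is $Y^-$. For $v\in Y^-$ the segment $[v,v+\sigma]$ lies in $Y$, so $f(v+\sigma)\leq d$, and Lemma \ref{jump} gives $f(v)\in V$.
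\end{claimproof}

Now let $X\subseteq R^{n+1}$ be definable, and take $e_0,\dots,e_k$ as in (O3). Let $j$ be maximal such that $\{v:e_j(v)\in V\}$ is large. Since $e_0=0$ and $e_k=\omega$, this $j$ exists and $j<k$. By the claim, $\{v:e_{j+1}(v)>V\}$ is large. Apply the inductive assumption to the definable set of those $v$ with $(e_j(v),e_{j+1}(v))\subseteq X_v$. After replacing $X$ by its complement if necessary, we obtain a gauge $g$ such that for all $v\in D_n(g)$,
\[e_j(v)\in V,\qquad e_{j+1}(v)>V,\qquad(e_j(v),e_{j+1}(v))\subseteq X_v.\]
Define
\[\tilde g(s)=\sup\big(\{g(s)\}\cup\{e_j(v):v\in C_n(g),\ v_n\leq s\}\big).\]
The supremum exists because $e_j\leq\omega$. The function $\tilde g$ is definable and increasing, and $\tilde g\geq g$. If $s\in V$, then every $v\in C_n(g)$ with $v_n\leq s$ lies in $D_n(g)$, so $\tilde g(s)\in V$ by (O2). Thus $\tilde g$ is a gauge.

If $(v,t)\in D_{n+1}(\tilde g)$, then $v\in D_n(g)$ and
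\[e_j(v)\leq\tilde g(v_n)<t<e_{j+1}(v).\]
Hence $D_{n+1}(\tilde g)\subseteq X$.
\end{proof}

\begin{corollary}\label{bound}
Let $h\colon R^{n+1}\to R$ be definable. There is a gauge $g$ such that, for every $x\in R^n$ with $h_x(V)\subseteq V$, we have $h_x(s)\leq g(s)$ for all sufficiently large $s\in V$.
\end{corollary}

\begin{proof}
Write $h_x^i$ for the $i$-th iterate of $h_x$, and let
\[Z=\{(s,h_x(s),h_x^2(s),\dots,h_x^{n+1}(s)):x\in R^n,\ s\in R\}\subseteq R^{n+2}.\]
As the image of $R^{n+1}$ under a definable map, $Z$ has empty interior. By Lemma \ref{cube} it is not large, so by Proposition \ref{dichotomy} it is disjoint from $D_{n+2}(g)$ for some gauge $g$.

Suppose the conclusion fails for this $g$ and some $x$ with $h_x(V)\subseteq V$. By (O1), there is $c\in V$ such that $h_x(s)>g(s)$ for all $s\in V$ with $s>c$. Choose $s\in V$ above both $c$ and $g(0)$. Inductively, all terms of the sequence $s,h_x(s),h_x^2(s),\dots$ lie in $V$ and exceed $c$, and $h_x^{i+1}(s)>g(h_x^i(s))$ for all $i$. Its first $n+2$ terms thus form a point of $Z\cap D_{n+2}(g)$, a contradiction.
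\end{proof}

\section{Model completeness}\label{elimination}

Call a subset of $R^n$ \emph{basic} if it has the form
\[S(F,G)=\{x\in R^n:F(x)\in V\mbox{ and }G(x)>V\}\]
with definable $F,G\colon R^n\to[0,\omega]$. Call it \emph{simple} if it is a finite union of basic sets.

\begin{theorem}\label{simple}
Every subset of $R^n$ that is definable in $(R,V)$ is simple.
\end{theorem}

\begin{proof}
The simple sets are closed under boolean operations, since
\begin{align*}
S(F_1,G_1)\cap S(F_2,G_2)&=S(\max(F_1,F_2),\min(G_1,G_2)),\\
R^n\setminus S(F,G)&=S(0,F)\cup S(G,\omega).
\end{align*}
A definable set with characteristic function $\chi$ equals $S(0,\omega\chi)$. For definable $f\colon R^n\to R$ we have $f^{-1}(V)=S(\min(|f|,\omega),\omega)$. So atomic formulas define simple sets. It remains to show that the projection $P\subseteq R^n$ of a basic set $S(F,G)\subseteq R^{n+1}$ is simple.

Consider the definable function
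\[h(x,s)=\sup\big(\{0\}\cup\{G(x,y):y\in R,\ F(x,y)\leq s\}\big).\]
If $(x,y)\in S(F,G)$, then $s=F(x,y)$ lies in $V$ and $h_x(s)>V$. Conversely, if $s\in V$ and $h_x(s)>V$, then (O2) gives $y$ with $F(x,y)\leq s$ and $G(x,y)>V$, so that $x\in P$. Therefore
\[x\notin P\quad\Longleftrightarrow\quad h_x(V)\subseteq V.\]

Take a gauge $g$ for $h$ as in Corollary \ref{bound}, and let $X=\{(x,s):h_x(s)\leq g(s)\}$. If $h_x(V)\subseteq V$, then $X_x$ contains all sufficiently large elements of $V$. The converse holds as well, because $h_x$ is nonnegative and increasing and $g(V)\subseteq V$. With $e_0,\dots,e_k$ as in (O3) for $X$, we conclude that $x\notin P$ if and only if, for some $j<k$,
\[e_j(x)\in V,\qquad e_{j+1}(x)>V,\qquad(e_j(x),e_{j+1}(x))\subseteq X_x.\]
The first two conditions say that $x\in S(e_j,e_{j+1})$, and the third is definable in $R$. So the complement of $P$ is simple, and hence so is $P$.
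\end{proof}

\begin{corollary}\label{final}
Let $(R_0,V_0)\preceq(R,V)$. Then the $\mathcal{L}_{R_0}$-theory of $(R,V)$ is model complete. If every function $R^n\to R$ definable in $R$ without parameters is given by an $\mathcal{L}_0$-term, then this theory eliminates quantifiers.
\end{corollary}

\begin{proof}
The set $S(F,G)$ is defined by
\[\exists y_1\exists y_2\,\big(F(x)=y_1\wedge G(x)=y_2\wedge y_1\in V\wedge y_2\notin V\big),\]
and the graphs of $F$ and $G$ have quantifier-free $\mathcal{L}_0$-definitions with parameters. Let $\phi(x)$ be an $\mathcal{L}_{R_0}$-formula. By Theorem \ref{simple} there is an existential $\mathcal{L}$-formula $\psi(x,z)$, with $z$ a tuple of variables for the parameters, such that
\[(R,V)\models\exists z\,\forall x\,\big(\phi(x)\leftrightarrow\psi(x,z)\big).\]
Since $(R_0,V_0)\preceq(R,V)$, some tuple $a$ from $R_0$ is a witness for $z$. Thus $\phi(x)$ is equivalent, modulo the $\mathcal{L}_{R_0}$-theory of $(R,V)$, to the existential $\mathcal{L}_{R_0}$-formula $\psi(x,a)$. This proves model completeness.

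Under the additional hypothesis, $F$ and $G$ are given by terms with parameters, so $\psi$ can be taken quantifier-free.
\end{proof}

\end{document}
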